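\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{grade}
\DeclareMathOperator{\rgr}{r.grade}
\DeclareMathOperator{\gd}{G-dim}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\HH}{H}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
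\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tS}{\widetilde{S}}

\begin{document}

\title[Linkage over arbitrary local rings]{Linkage and the Serre conditions over arbitrary local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Linkage of modules, Gorenstein dimension, Serre condition, local cohomology, thick subcategory}
\subjclass[2020]{13C40, 13D05, 13D45, 13H10}

\begin{abstract}
For a horizontally linked module $M$ over a Noetherian local ring $R$, the Serre condition $\tS_n$ on $M$ is characterized by the vanishing of local cohomology modules of its linked module. The ring need not be Cohen-Macaulay, and finiteness of Gorenstein dimension is weakened to a condition on finitely many Ext modules. Conversely, when $\depth R\geq2$, it is shown that the characterization holds throughout the thick subcategory generated by $R$ and a module if and only if that module has finite Gorenstein dimension. A converse of the Peskine--Szpiro theorem on linked ideals is also proved.
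\end{abstract}

\maketitle

\section{Introduction}

Peskine and Szpiro \cite{PS} proved that linkage of ideals in a Gorenstein local ring preserves the Cohen-Macaulay property. Schenzel \cite[Theorem 4.1]{Sc} refined this: the Serre condition on one side of a link is read off from the local cohomology of the other side. After Martsinkovsky and Strooker \cite{MS} had extended linkage to modules through the operator $\lambda=\Omega\Tr$, Dibaei and Sadeghi \cite[Theorem 4.2]{DS1} obtained the following version of Schenzel's theorem. If $R$ is a \emph{Cohen-Macaulay} local ring of dimension $d$ and $M$ is a horizontally linked module of \emph{finite Gorenstein dimension}, then
\begin{equation}\label{DS}
M \text{ satisfies } (S_n)\quad\Longleftrightarrow\quad \HH^j_\fm(\lambda M)=0\ \text{ for all } j,\ d-n<j<d.
\end{equation}
In this paper we remove the first hypothesis, weaken the second one, and prove a converse.

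The equivalence (\ref{DS}) has been extended several times. Versions involving a canonical or a semidualizing module are given in \cite[Corollary 2.8]{DS2}, \cite[Section 5]{Sa1} and \cite{DS3}; there the ring is Cohen-Macaulay. Sadeghi \cite[Theorem 3.3]{Sa2} allows formally equidimensional quotients of Cohen-Macaulay rings (see also \cite[Section 4]{DDS}). His theorem detects the Serre condition only at primes $\fp$ for which $R_\fp$ is Cohen-Macaulay and $M_\fp$ has finite G-dimension. For the companion theorem on depth and reduced grade \cite[Theorem 2.7]{DS1}, the finiteness hypothesis was analyzed by Tsuchiya \cite{Ts}.

In section 2, for any module $M$ over any local ring of depth $t$, we introduce the ideals \emph{adapted} to $M$. They always exist, and over a Cohen-Macaulay ring $\fm$ is one of them (Proposition \ref{exist}). Under a grade condition on the modules $\Ext^q_R(M,R)$, we determine the largest $j<t$ with $\HH^j_\fa(\lambda M)\neq0$ for every adapted ideal $\fa$ (Theorem \ref{top}).

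In section 3, we prove the first main result (Theorem \ref{main}). Let $M$ be horizontally linked over an arbitrary local ring, and let $\fa$ be adapted to $M$. Then
\begin{equation}\label{new}
M \text{ satisfies } \tS_n\quad\Longleftrightarrow\quad \HH^j_\fa(\lambda M)=0\ \text{ for all } j,\ t-n<j<t,
\end{equation}
provided that $M$ satisfies a truncated Auslander--Bridger formula, which involves only $\Ext^q_R(M,R)$ for $0<q<t$. This hypothesis follows from finite G-dimension, and it is strictly weaker over every non-Gorenstein ring of depth at least two. It is necessary for modules which are free on the punctured spectrum (Proposition \ref{nec}). When $t\geq2$ and $R$ is not Cohen-Macaulay, $\fa$ cannot be replaced by $\fm$ (Proposition \ref{CM}).

Section 4 contains the second main result (Theorem \ref{conv}). If $t\geq2$, then a module $M$ has finite G-dimension \emph{if and only if} (\ref{new}) holds for all horizontally linked modules in the thick subcategory generated by $R$ and $M$. Thus the modules of finite G-dimension form the largest thick subcategory containing $R$ on which Schenzel's theorem is valid. It follows that (\ref{DS}) can fail even when $\Ext^i_R(M,R)=0$ for all $i>0$ (Corollary \ref{JS}).

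In section 5, it is shown that either implication in (\ref{DS}), required for all horizontally linked modules and one $n\geq2$, forces a ring of depth at least two to be Gorenstein. The failure is already visible for ideals. For $2\leq g\leq d-2$, a Cohen-Macaulay local ring of dimension $d$ is Gorenstein if and only if linkage of ideals of height $g$ preserves the Cohen-Macaulay property (Theorem \ref{PS}). This range of heights is optimal.

\medskip

Throughout, $(R,\fm,k)$ is a commutative Noetherian local ring and $t=\depth R$. Modules are finitely generated, apart from injective modules and local cohomology. We put $\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$, and the zero module has infinite depth. The grade of a module $E$ is
\begin{equation}\label{grade}
\gr E=\inf\{\depth R_\fp\mid\fp\in\Supp E\},
\end{equation}
so that $\gr E\leq t$ if $E\neq0$.

Let $P_\bullet\to M$ be a minimal free resolution and write $(-)^*=\Hom_R(-,R)$. The transpose $\Tr M$ is the cokernel of $P_0^*\to P_1^*$, and $\lambda M=\Omega\Tr M$ is the image of this map. The module $M$ is \emph{horizontally linked} if $M\cong\lambda^2M$. It is \emph{stable} if it has no non-zero free summand, and \emph{$n$-torsionfree} if $\Ext^i_R(\Tr M,R)=0$ for $1\leq i\leq n$. The $1$-torsionfree modules are the submodules of free modules; they are also called torsionless. Every module is the direct sum of a free module and a stable one, its \emph{stable part}.

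\begin{thm}\cite[Theorem 2]{MS}\label{MS}
A module is horizontally linked if and only if it is stable and torsionless.
\end{thm}

The \emph{reduced grade} of $M$ is $\rgr(M)=\inf\{i>0\mid\Ext^i_R(M,R)\neq0\}$. A horizontally linked module $M$ is $n$-torsionfree precisely when $\rgr(\lambda M)\geq n$.

One says that $M$ satisfies $\tS_n$ if $\depth M_\fp\geq\min\{n,\depth R_\fp\}$ for all $\fp\in\Spec R$. Torsionless modules satisfy $\tS_1$. For a horizontally linked module over a Cohen-Macaulay ring, $\tS_n$ is the usual condition $(S_n)$.

We use the following properties of the Gorenstein dimension; see \cite{AB} and \cite[Chapters 1 and 2]{C}.

\begin{thm}\label{G}
Let $M$ be a non-zero $R$--module.
\begin{itemize}
\item[(i)] $\gd_R(M)=0$ if and only if $\Ext^i_R(M,R)=0=\Ext^i_R(\Tr M,R)$ for all $i>0$.
\item[(ii)] If $\gd_R(M)<\infty$, then for all $\fp\in\Supp M$,
$$\gd_{R_\fp}(M_\fp)=\depth R_\fp-\depth M_\fp=\sup\{i\mid\Ext^i_R(M,R)_\fp\neq0\}.$$
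\item[(iii)] $\gd_R(M)<\infty$ if and only if $\Ext^i_R(M,R)=0$ for $i\gg0$ and the biduality morphism $M\to\mathbf{R}\!\Hom_R(\mathbf{R}\!\Hom_R(M,R),R)$ is an isomorphism.
\item[(iv)] $R$ is Gorenstein if and only if $\gd_R(k)<\infty$, and then all modules have finite G-dimension.
\item[(v)] If an ideal $\fc$ is generated by a regular sequence of length $g$ and $\fc M=0$, then $\gd_R(M)=g+\gd_{R/\fc}(M)$.
\end{itemize}
\end{thm}

For an ideal $\fa$ and a module $E$, set $\cd(\fa,E)=\sup\{j\mid\HH^j_\fa(E)\neq0\}$. For a complex $Y$, we write $\HH^j_\fa(Y)=\HH^j(\mathbf{R}\Gamma_\fa Y)$.

\begin{thm}\label{cd}
Let $\fa$ be a proper ideal of $R$.
\begin{itemize}
\item[(i)] \emph{\cite[Theorem 2.2]{DNT}} If $N$ and $E$ are modules with $\Supp N\subseteq\Supp E$, then $\cd(\fa,N)\leq\cd(\fa,E)$.
\item[(ii)] \emph{\cite{DY}} If $Y$ is a complex with bounded and finitely generated cohomology, then
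$$\sup\{j\mid\HH^j_\fa(Y)\neq0\}=\sup\{q+\cd(\fa,\HH^q(Y))\mid q\in\mathbb{Z}\}.$$
\end{itemize}
\end{thm}

\section{Adapted ideals and local cohomology}

In order to cover the semidualizing case at the same time, we fix in this section and the next a module $C$ such that
$$\depth C_\fp=\depth R_\fp\quad\text{for all }\fp\in\Spec R.$$
The main case is $C=R$. Other examples are semidualizing modules and, over a Cohen-Macaulay ring, maximal Cohen-Macaulay modules with full support. Every ideal has the same grade on $C$ as on $R$. For a minimal free resolution $P_\bullet\to M$, set
$$\lambda_CM=\im\big(\Hom_R(P_0,C)\to\Hom_R(P_1,C)\big),$$
so that $\lambda_RM=\lambda M$.

The last assertion of the following lemma, for $C=R$ and $\fa=\fm$, is \cite[Theorem 4.4]{DS1}.

\begin{lem}\label{complex}
Let $M$ be an $R$--module and let $\fa$ be a proper ideal of grade $t$. There is a complex $Y$ such that
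\begin{itemize}
\item[(i)] $\HH^q(Y)\cong\Ext^q_R(M,C)$ for $0<q<t$, and $\HH^q(Y)=0$ for all other $q$;
\item[(ii)] $\HH^j_\fa(\lambda_CM)\cong\HH^j_\fa(Y)$ for all $j<t$.
\end{itemize}
In particular, if $\Ext^q_R(M,C)$ has finite length for $0<q<t$, then $\HH^j_\fa(\lambda_CM)\cong\Ext^j_R(M,C)$ for $0<j<t$.
\end{lem}

\begin{proof}
Set $D^i=\Hom_R(P_i,C)$ and let $D$ be the complex $0\to D^1\to D^2\to\cdots$, with $D^i$ in degree $i$. The submodule $B=\lambda_CM$ of $D^1$ consists of cycles, so there is an exact sequence of complexes
$$0\longrightarrow B[-1]\longrightarrow D\longrightarrow Y'\longrightarrow0.$$
Here $\HH^q(Y')\cong\Ext^q_R(M,C)$ for $q>0$, and $\HH^q(Y')=0$ for $q\leq0$. Since $\HH^p_\fa(D^i)=0$ for $p<t$ and $D$ starts in degree one, we have $\HH^j_\fa(D)=0$ for $j\leq t$. Hence
$$\HH^j_\fa(Y')\cong\HH^{j+1}_\fa(B[-1])=\HH^j_\fa(B)\quad\text{for all }j<t.$$
Let $Y$ be the canonical truncation $\tau_{<t}Y'$. It satisfies (i). The cohomology of $Y'/Y$ lies in degrees at least $t$, and therefore so does its local cohomology. This gives (ii). Finally, if all $\HH^q(Y)$ have finite length, then $\HH^j_\fa(Y)\cong\HH^j(Y)$.
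\end{proof}

\begin{lem}\label{ineq}
If $\fa$ is a proper ideal of grade $t$ and $E$ is a non-zero module, then $\cd(\fa,E)\geq t-\gr E$.
\end{lem}

\begin{proof}
Choose $\fp\in\Supp E$ with $\depth R_\fp=\gr E$ and a prime $\fq$ minimal over $\fa+\fp$. Set $e=\dim R_\fq/\fp R_\fq$. By Grothendieck's non-vanishing theorem,
$$\HH^e_\fa(R/\fp)_\fq\cong\HH^e_{\fq R_\fq}(R_\fq/\fp R_\fq)\neq0,$$
so $\cd(\fa,E)\geq e$ by Theorem \ref{cd}(i). On the other hand, $t\leq\depth R_\fq\leq\depth R_\fp+e$.
\end{proof}

\begin{defn}
A proper ideal $\fa$ of grade $t$ is \emph{adapted} to $M$ (with respect to $C$) if
$$\cd(\fa,\Ext^q_R(M,C))=t-\gr\Ext^q_R(M,C)$$
for all $q$ such that $0<q<t$ and $\Ext^q_R(M,C)\neq0$.
\end{defn}

\begin{prop}\label{exist}
Let $M$ be an $R$--module. The following statements hold true.
\begin{itemize}
\item[(i)] Some regular sequence of length $t$ generates an ideal adapted to $M$.
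\item[(ii)] If $R$ is Cohen-Macaulay, or if $\Ext^q_R(M,C)$ has finite length for $0<q<t$, then every proper ideal of grade $t$ is adapted to $M$. In particular, $\fm$ is.
\end{itemize}
\end{prop}

\begin{proof}
Write $E^q=\Ext^q_R(M,C)$ for $0<q<t$.

(i). For $1\leq r\leq t$, let $\fb_r$ be the intersection of $\fm$ with the annihilators of those $E^q$ whose grade is at least $r$. Then $\fb_1\subseteq\cdots\subseteq\fb_t$, and the ideal $\fb_r$ has grade at least $r$. So we can choose, one element at a time, a regular sequence $x_1,\ldots,x_t$ with $x_r\in\fb_r$. Set $\fa=(x_1,\ldots,x_t)$. If $E^q\neq0$ has grade $g$, then $x_1,\ldots,x_g$ annihilate it. Therefore
$$\cd(\fa,E^q)=\cd((x_{g+1},\ldots,x_t),E^q)\leq t-g,$$
and equality holds by Lemma \ref{ineq}.

(ii). If $R$ is Cohen-Macaulay, then a proper ideal $\fa$ of grade $t$ is $\fm$-primary, and $\cd(\fa,E)=\dim E=t-\gr E$ for every $E\neq0$. If $E\neq0$ has finite length, then $\cd(\fa,E)=0$ and $\gr E=t$.
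\end{proof}

For an $R$--module $M$, set
$$\gamma_C(M)=\inf\{\gr\Ext^q_R(M,C)-q\mid 0<q<t\}.$$
No homological dimension is assumed to be finite in the next result.

\begin{thm}\label{top}
Let $M$ be an $R$--module with $\gamma_C(M)>0$ and let $\fa$ be adapted to $M$. Then
$$\sup\{j<t\mid\HH^j_\fa(\lambda_CM)\neq0\}=t-\gamma_C(M).$$
\end{thm}

\begin{proof}
Let $Y$ be as in Lemma \ref{complex}. As $\fa$ is adapted, Theorem \ref{cd}(ii) gives
$$\sup\{j\mid\HH^j_\fa(Y)\neq0\}=\sup\{q+t-\gr\Ext^q_R(M,C)\mid0<q<t\}=t-\gamma_C(M).$$
This is smaller than $t$, so the assertion follows from Lemma \ref{complex}(ii).
\end{proof}

\section{Linkage and the Serre condition}

For an $R$--module $M$ and $\fp\in\Spec R$, set
\begin{align*}
\delta_\fp(M)&=\max\{0,\ \depth R_\fp-\depth M_\fp\},\\
e_\fp(M)&=\max\big(\{0\}\cup\{q\mid0<q<t,\ \Ext^q_R(M,C)_\fp\neq0\}\big).
\end{align*}

\begin{defn}
We say that $M$ satisfies the \emph{truncated Auslander--Bridger formula} (with respect to $C$) if $\delta_\fp(M)=e_\fp(M)$ for all $\fp\in\Spec R$.
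\end{defn}

The definition asks nothing of $\Ext^q_R(M,C)$ for $q\geq t$, and nothing of the Ext modules of the dual of $M$.

\begin{rem}\label{finite}
A horizontally linked module $M$ of finite G-dimension satisfies the truncated formula for $C=R$. Indeed, $\depth M\geq\min\{1,t\}$, so that $\Ext^q_R(M,R)=0$ for $q\geq\max\{1,t\}$ by Theorem \ref{G}(ii). The formula is then a restatement of Theorem \ref{G}(ii).

If $C$ is semidualizing, the same argument applies to horizontally linked modules of finite $\mathrm{G}_C$-dimension. By Golod \cite{G}, they satisfy $\depth R_\fp-\depth M_\fp=\sup\{i\mid\Ext^i_R(M,C)_\fp\neq0\}$ for all $\fp\in\Supp M$.
\end{rem}

We can now prove the first main result.

\begin{thm}\label{main}
Let $R$ be any local ring, of depth $t$, and let $M$ be a horizontally linked $R$--module which satisfies the truncated Auslander--Bridger formula (for instance, $C=R$ and $\gd_R(M)<\infty$). For an integer $n\geq0$, the following statements are equivalent.
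\begin{itemize}
\item[(i)] $M$ satisfies $\tS_n$.
\item[(ii)] For every ideal $\fa$ adapted to $M$, $\HH^j_\fa(\lambda_CM)=0$ for all $j$, $t-n<j<t$.
\item[(iii)] For some ideal $\fa$ adapted to $M$, $\HH^j_\fa(\lambda_CM)=0$ for all $j$, $t-n<j<t$.
\end{itemize}
\end{thm}

\begin{proof}
Set $s=\inf\{\depth M_\fp\mid\delta_\fp(M)>0\}$. Then $M$ satisfies $\tS_n$ if and only if $s\geq n$. As $M$ is torsionless, $s\geq1$. By (\ref{grade}) and the hypothesis,
\begin{align*}
\gamma_C(M)&=\inf\{\depth R_\fp-q\mid 0<q<t,\ \fp\in\Supp\Ext^q_R(M,C)\}\\
&=\inf\{\depth R_\fp-e_\fp(M)\mid e_\fp(M)>0\}\\
&=\inf\{\depth R_\fp-\delta_\fp(M)\mid\delta_\fp(M)>0\}=s.
\end{align*}
Hence Theorem \ref{top} applies. For every adapted ideal $\fa$ it gives
$$\sup\{j<t\mid\HH^j_\fa(\lambda_CM)\neq0\}=t-s.$$
So $\HH^j_\fa(\lambda_CM)$ vanishes for $t-n<j<t$ if and only if $s\geq n$. Adapted ideals exist by Proposition \ref{exist}, and the three statements are therefore equivalent.
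\end{proof}

If $R$ is Cohen-Macaulay, we may take $\fa=\fm$. Thus Theorem \ref{main} contains \cite[Theorem 4.2]{DS1}. It also contains the statement for horizontally linked modules of finite $\mathrm{G}_C$-dimension in \cite[Section 5]{Sa1}, because the hypothesis $\underline{\Hom}_R(M,C)=0$ made there gives $\lambda_CM\cong\lambda M\otimes_RC$ (see \cite[Section 2]{Sa1}).

\emph{For the rest of the paper, $C=R$.}

\begin{exam}
Let $R$ be non-Gorenstein with $t\geq2$. The following horizontally linked modules have infinite G-dimension and satisfy the truncated formula. They are free on the punctured spectrum, so the formula has to be checked only at $\fm$.

(a) Let $M$ be the stable part of $\fm$. It has depth one, and $\Ext^{t-1}_R(M,R)\cong\Ext^t_R(k,R)\neq0$. So $\delta_\fm(M)=e_\fm(M)=t-1$. Its G-dimension is infinite by Theorem \ref{G}(iv).

(b) Assume that $R$ is Cohen-Macaulay, and let $S$ be its quotient by a parameter ideal. Set $N=\Tr_Sk$. As $k$ is torsionless over $S$, we have $\Ext^{t+1}_R(N,R)\cong\Ext^1_S(N,S)=0$, while $\Ext^t_R(N,R)\neq0$. The stable part $M$ of $\Omega^2_RN$ has depth two, and $\delta_\fm(M)=e_\fm(M)=t-2$. If $\gd_R(M)$ were finite, Theorem \ref{G} would give $\gd_S(N)=0$ and then $\gd_S(k)=0$. This is impossible, as $S$ is not Gorenstein.
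\end{exam}

For modules which are free on the punctured spectrum, the hypothesis of Theorem \ref{main} cannot be weakened.

\begin{prop}\label{nec}
Let $M$ be horizontally linked and free on the punctured spectrum, and let $\fa$ be a proper ideal of grade $t$. Then \emph{(\ref{new})} holds for all $n\geq0$ if and only if $M$ satisfies the truncated Auslander--Bridger formula.
\end{prop}

\begin{proof}
For $\fp\neq\fm$ we have $\delta_\fp(M)=e_\fp(M)=0$. The left side of (\ref{new}) says that $\delta_\fm(M)\leq\max\{0,t-n\}$. By Lemma \ref{complex}, the right side says that $e_\fm(M)\leq\max\{0,t-n\}$. Both integers lie between $0$ and $t$, so these conditions agree for all $n\geq0$ exactly when $\delta_\fm(M)=e_\fm(M)$.
\end{proof}

The next result explains why ideals other than $\fm$ are needed.

\begin{prop}\label{CM}
Assume that $t\geq2$. Then $R$ is Cohen-Macaulay if and only if \emph{(\ref{new})} holds with $\fa=\fm$, for all $n\geq0$ and all horizontally linked modules of projective dimension one.
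\end{prop}

\begin{proof}
One direction follows from Theorem \ref{main} and Proposition \ref{exist}(ii). For the other, suppose that $\dim R>t$. Choose a prime $\fp$ with $\dim R/\fp=1$ which contains a maximal regular sequence, so that $\gr R/\fp=t$. Set $M=\Tr(R/\fp)$. A minimal set of generators of $\fp$ gives a minimal free resolution
$$0\longrightarrow R\longrightarrow R^r\longrightarrow M\longrightarrow0.$$
Thus $\Tr M\cong R/\fp$ and $\lambda M\cong\fp$. The module $M$ is stable, by minimality of the generators, and $\Ext^1_R(\Tr M,R)=0$ as $t\geq2$. So $M$ is horizontally linked.

The localization $M_\fq$ has projective dimension one if $\fq\supseteq\fp$, and it is free otherwise. By (\ref{grade}) and the Auslander--Buchsbaum formula, $M$ satisfies $\tS_n$ if and only if $n\leq t-1$. On the other hand, for $j<t$ we have $\HH^j_\fm(\lambda M)\cong\HH^{j-1}_\fm(R/\fp)$, which is non-zero exactly when $j=2$. Hence the equivalence fails for $n=2$ if $t=2$, and for $n=t-1$ if $t\geq3$.
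\end{proof}

\section{Linkage of infinite Gorenstein dimension modules}

A class of modules is \emph{thick} if it is closed under direct summands and contains the third term of a short exact sequence whenever it contains the other two. We denote by $\thick(M)$ the smallest thick class containing $R$ and $M$. The modules $X$ with $\Ext^i_R(X,R)=0$ for $i\gg0$ form a thick class. So do the modules of finite G-dimension, by Theorem \ref{G}(iii).

We first pass to modules which are free on the punctured spectrum. The construction which shrinks the non-free locus is taken from Takahashi \cite{Ta}.

\begin{lem}\label{punct}
If $\gd_R(M)=\infty$, then $\thick(M)$ contains a module of infinite G-dimension which is free on the punctured spectrum.
\end{lem}

\begin{proof}
For a module $X$ and $y\in\fm$, choose a surjection $\pi:F\to X$ with $F$ free, and define $X(y)\in\thick(X)$ by the exact sequence
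\begin{equation}\label{Xy}
0\longrightarrow X(y)\longrightarrow F\oplus X\xrightarrow{(\pi,\,y)}X\longrightarrow0.
\end{equation}
If $y\notin\fp$, then $X(y)_\fp\cong F_\fp$. If $X_\fp$ is free, then (\ref{Xy}) splits at $\fp$ and $X(y)_\fp$ is again free. So, if $y_1,\ldots,y_e$ generate $\fm$, the module $M(y_1)\cdots(y_e)$ is free on the punctured spectrum. It remains to show that $\gd_R(X(y))<\infty$ implies $\gd_R(X)<\infty$.

Assume that $\gd_R(X(y))<\infty$. For $i>0$, (\ref{Xy}) gives an exact sequence
$$\Ext^i_R(X,R)\xrightarrow{\ y\ }\Ext^i_R(X,R)\longrightarrow\Ext^i_R(X(y),R).$$
By Nakayama's lemma, $\Ext^i_R(X,R)=0$ for $i\gg0$. Let $I$ be an injective resolution of $R$, and for a module $N$ let $Z(N)$ be the mapping cone of $N\to\Hom_R(\Hom_R(N,I),I)$. The functor $Z$ is exact and $R$-linear. The complexes $Z(F)$ and $Z(X(y))$ are acyclic by Theorem \ref{G}(iii). Hence, by (\ref{Xy}), $y$ acts bijectively on the cohomology modules of $Z(X)$. These modules are finitely generated, since $\Hom_R(X,I)$ has bounded and finitely generated cohomology. So they vanish, and $\gd_R(X)<\infty$ by Theorem \ref{G}(iii).
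\end{proof}

\begin{lem}\label{tf}
Assume that $t\geq1$ and that $X$ is free on the punctured spectrum. If $X$ and $\Omega X$ are $n$-torsionfree for all $n$, then $\Ext^1_R(X,R)=0$.
\end{lem}

\begin{proof}
Let $P_\bullet\to X$ be a minimal free resolution. Set $E=\Ext^1_R(X,R)$ and $W=\im(P_1^*\to P_2^*)$. There are exact sequences
$$0\to E\to\Tr X\to W\to0\quad\text{and}\quad 0\to W\to P_2^*\to\Tr\Omega X\to0.$$
They yield an exact sequence
$$\Ext^t_R(\Tr X,R)\longrightarrow\Ext^t_R(E,R)\longrightarrow\Ext^{t+2}_R(\Tr\Omega X,R),$$
whose outer terms are zero. A non-zero module of finite length has grade $t$. As $E$ has finite length, $E=0$.
\end{proof}

Let $L$ be horizontally linked and free on the punctured spectrum. Then $\lambda L$ is also free there, and $L\cong\lambda^2L$. Applying Lemma \ref{complex} to $L$ and to $\lambda L$, we get
\begin{equation}\label{both}
\HH^j_\fm(\lambda L)\cong\Ext^j_R(L,R),\qquad\HH^j_\fm(L)\cong\Ext^{j+1}_R(\Tr L,R)\qquad\text{for }0<j<t.
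\end{equation}

Part (b) of the next result is the strongest possible failure of the implication from right to left in (\ref{new}): the right side holds for all $n$, and the left side fails for $n=2$.

\begin{thm}\label{bad}
Assume that $t\geq2$ and $\gd_R(M)=\infty$. Then $\thick(M)$ contains horizontally linked modules $X$ and $L$, free on the punctured spectrum, such that
\begin{itemize}
\item[(a)] $\depth X\geq t$ and $\rgr(\lambda X)<\infty$;
\item[(b)] $\depth L=1$ and $\depth\lambda L\geq t$.
\end{itemize}
If $\Ext^i_R(M,R)=0$ for $i\gg0$, then $L$ can be chosen with $\Ext^i_R(L,R)=0$ for all $i>0$.
\end{thm}

\begin{proof}
Let $G\in\thick(M)$ be given by Lemma \ref{punct}, and fix an integer $i_0\geq t$. If $\Ext^i_R(M,R)=0$ for $i\gg0$, then the same holds for $G$, and we take $i_0$ so large that $\Ext^i_R(G,R)=0$ for $i>i_0$.

(a). Suppose that $\Omega^iG$ is $n$-torsionfree for all $n$ and all $i\geq i_0$. By Lemma \ref{tf}, $\Ext^1_R(\Omega^iG,R)=0$ for all $i\geq i_0$. Then $\gd_R(\Omega^{i_0}G)=0$ by Theorem \ref{G}(i), which is a contradiction. So there is $i\geq i_0$ such that $\Omega^iG$ fails to be $n$-torsionfree for some $n$. Let $X$ be its stable part. It is horizontally linked by Theorem \ref{MS}, its depth is at least $t$ by the depth lemma, and $r=\rgr(\lambda X)$ is finite.

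(b). By (\ref{both}), $X$ is $t$-torsionfree. Thus
\begin{equation}\label{r}
r\geq t,\qquad\Ext^i_R(\Tr X,R)=0\ \text{ for }1\leq i\leq r,\qquad\Ext^{r+1}_R(\Tr X,R)\neq0.
\end{equation}

We recall the universal pushforward of a torsionless module $N$. A set of generators of $N^*$ defines an exact sequence $0\to N\to F\to N'\to0$, with $F$ free and $F^*\to N^*$ surjective. Hence $\Ext^1_R(N',R)=0$. If $P_0\to N$ is a free cover, then $P_0\to F$ presents $N'$, and the cokernel of its dual is $P_0^*/N^*\cong\lambda N$. So $\Tr N'$ and $\lambda N$ agree up to free summands, and
$$\Ext^i_R(\Tr N',R)\cong\Ext^{i+1}_R(\Tr N,R)\quad\text{for all }i>0.$$
If $N_\fp$ is free, then $F^*_\fp\to N^*_\fp$ splits. So does $N_\fp\to F_\fp$, and $N'_\fp$ is free.

By (\ref{r}), we may therefore define torsionless modules $X_0,\ldots,X_{r-1}$ by $X_0=X$ and $X_{j+1}=X_j'$. They lie in $\thick(M)$ and are free on the punctured spectrum. Let $L$ be the stable part of $X_{r-1}$. It is horizontally linked, and
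\begin{align*}
\Ext^2_R(\Tr L,R)&\cong\Ext^{r+1}_R(\Tr X,R)\neq0,\\
\Ext^i_R(L,R)&\cong\Ext^1_R(X_{r-i},R)=0\quad\text{for }1\leq i\leq r-1.
\end{align*}
As $2\leq t\leq r$, (\ref{both}) gives $\HH^1_\fm(L)\neq0$ and $\HH^j_\fm(\lambda L)=0$ for $0<j<t$. Both $L$ and $\lambda L$ are torsionless, so they have positive depth. This proves (b).

Finally, $\Ext^i_R(L,R)\cong\Ext^{i-r+1}_R(X,R)$ for $i\geq r$. The last assertion follows from the choice of $i_0$.
\end{proof}

Here is the second main result. Conditions (ii), (iv) and (v) give converses to Theorem \ref{main}, to \cite[Corollary 1.8(i)]{DS1} and to the Auslander--Bridger formula, respectively.

\begin{thm}\label{conv}
Let $R$ be a local ring of depth $t\geq2$. For an $R$--module $M$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $\gd_R(M)<\infty$.
\item[(ii)] For every horizontally linked $L\in\thick(M)$, every ideal $\fa$ adapted to $L$ and every $n\geq0$, the module $L$ satisfies $\tS_n$ if and only if $\HH^j_\fa(\lambda L)=0$ for all $j$, $t-n<j<t$.
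\item[(iii)] Every horizontally linked $L\in\thick(M)$ which is free on the punctured spectrum and has $\depth\lambda L\geq t$ satisfies $\depth L\geq2$.
\item[(iv)] For every horizontally linked $L\in\thick(M)$ and every $n\geq1$, the module $L$ satisfies $\tS_n$ if and only if $\rgr(\lambda L)\geq n$.
\item[(v)] $\depth L+\sup\{i\mid\Ext^i_R(L,R)\neq0\}=t$ for every non-zero $L\in\thick(M)$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (i). Then all modules in $\thick(M)$ have finite G-dimension. So (ii) follows from Theorem \ref{main} and (v) from Theorem \ref{G}(ii). The equivalence in (iv), for a horizontally linked module of finite G-dimension, is \cite[Corollary 1.8(i)]{DS1}.

(ii)$\Rightarrow$(iii). By Proposition \ref{exist}(ii), $\fm$ is adapted to $L$. Apply (ii) with $n=2$.

Now assume that $\gd_R(M)=\infty$. By Theorem \ref{bad}(b), (iii) fails. The module $X$ of Theorem \ref{bad}(a) satisfies $\tS_n$ for all $n$, so (iv) fails. If (v) held, then $\Ext^i_R(M,R)$ would vanish for $i\gg0$. The last assertion of Theorem \ref{bad} would then give $L\in\thick(M)$ for which the left side of (v) equals $1$. As $t\geq2$, (v) fails too.
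\end{proof}

For Cohen-Macaulay rings, Kimura, Lyle and Soto Levins \cite{KLS} study the two inequalities in the formula of (v), with an arbitrary second module in place of $R$, as conditions on the ring. Theorem \ref{conv} concerns a single module over any local ring of depth at least two.

One may hope to replace finite G-dimension in (\ref{DS}) by the vanishing of $\Ext^i_R(M,R)$ for large $i$. This is not possible.

\begin{cor}\label{JS}
For every $d\geq2$, there are a complete Cohen-Macaulay local ring $R$ of dimension $d$ and a horizontally linked $R$--module $L$ such that $\Ext^i_R(L,R)=0$ for all $i>0$, $\lambda L$ is maximal Cohen-Macaulay, and $\depth L=1$.
\end{cor}

\begin{proof}
Jorgensen and \c{S}ega \cite{JS} construct a commutative Artinian local ring $S$ and an $S$--module $N$ with $\Ext^i_S(N,S)=0$ for all $i>0$ and $\gd_S(N)\neq0$. Set $R=S[[z_1,\ldots,z_d]]$ and $M=N\otimes_SR$. By faithful flatness, $\Ext^i_R(M,R)=0$ for $i>0$ and $\gd_R(M)\neq0$. So $\gd_R(M)=\infty$ by Theorem \ref{G}(ii), and Theorem \ref{bad} applies.
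\end{proof}

\begin{rem}
The assumption $t\geq2$ in Theorem \ref{conv} is needed. Over a Cohen-Macaulay ring of dimension at most one, both sides of (\ref{new}) hold for every horizontally linked module.

It is also not enough to close $\{R,M\}$ under summands, extensions and syzygies. For the module $M$ in the proof of Corollary \ref{JS}, this closure consists of maximal Cohen-Macaulay modules $X$ with $\Ext^i_R(X,R)=0$ for $i>0$. Theorem \ref{main} applies to all the horizontally linked ones, although $\gd_R(M)=\infty$.
\end{rem}

\section{Gorenstein rings and linked ideals}

Recall that if $R$ is not Gorenstein, then $\Ext^i_R(k,R)\neq0$ for infinitely many $i$ \cite[Proposition 3.1.14]{BH}.

\begin{cor}\label{Gor}
Assume that $t\geq2$ and fix $n\geq2$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $R$ is Gorenstein.
\item[(ii)] If a horizontally linked module $L$ satisfies $\tS_n$, then $\HH^j_\fm(\lambda L)=0$ for all $j$, $t-n<j<t$.
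\item[(iii)] If $L$ is horizontally linked and $\HH^j_\fm(\lambda L)=0$ for all $j$, $t-n<j<t$, then $L$ satisfies $\tS_n$.
\end{itemize}
\end{cor}

\begin{proof}
By (\ref{DS}), (i) implies (ii) and (iii). Suppose that $R$ is not Gorenstein. Theorem \ref{bad}(b), applied to $M=k$, shows that (iii) fails. Choose $i\geq t$ with $\Ext^{i+t-1}_R(k,R)\neq0$, and let $L$ be the stable part of $\Omega^ik$. It is horizontally linked and free on the punctured spectrum, and its depth is at least $t$. So it satisfies $\tS_n$. By (\ref{both}), $\HH^{t-1}_\fm(\lambda L)\cong\Ext^{i+t-1}_R(k,R)\neq0$. Hence (ii) fails.
\end{proof}

Two proper ideals $I$ and $J$ are linked by a regular sequence if the ideal $\fc$ it generates satisfies $\fc:I=J$ and $\fc:J=I$. To pass from modules to ideals we use a Bourbaki sequence, as Rao \cite{R} does for space curves. The next lemma is a case of the basic element theorem of Eisenbud and Evans \cite{EE}. We include their argument in the form needed.

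\begin{lem}\label{basic}
Let $N$ be a module which is free of rank at least two at every prime of height at most one. Then there is $u\in N$ such that $u\notin\fp N_\fp$ for all such primes $\fp$.
\end{lem}

\begin{proof}
Call a sequence $u_1,\ldots,u_m$ in $N$ \emph{good} if, for every $\fp$ with $\hgt\fp\leq1$, its span in $N_\fp/\fp N_\fp$ has dimension at least $\min\{m,2-\hgt\fp\}$. A set of generators is good. It suffices to shorten a good sequence with $m\geq2$.

The locus where $N$ is free and the span has dimension at least two is open, and it contains the minimal primes. So the span has dimension one at only finitely many primes of height one. List these primes, followed by the minimal primes, as $\fp_1,\ldots,\fp_l$. At all other primes of height one, the span stays non-zero when one element is deleted.

Suppose that $u_1,\ldots,u_{m-1}$ meets the requirement for a good sequence at $\fp_1,\ldots,\fp_{j-1}$, but not at $\fp_j$. Then, at $\fp_j$, one of these elements, say $u_i$, lies in the span of the others, and $u_m$ does not lie in their span. Choose $b\in(\fp_1\cap\cdots\cap\fp_{j-1})\setminus\fp_j$ and replace $u_i$ by $u_i+bu_m$. This changes neither the submodule generated by $u_1,\ldots,u_m$ nor the images at $\fp_1,\ldots,\fp_{j-1}$. At $\fp_j$, the first $m-1$ elements now span the same space as all $m$ of them. After at most $l$ such steps, $u_1,\ldots,u_{m-1}$ is good.
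\end{proof}

\begin{lem}\label{Bour}
Let $R$ be a non-regular Cohen-Macaulay local ring of dimension $d\geq2$, and let $i\geq d$. There is an exact sequence
$$0\longrightarrow F\longrightarrow\Omega^ik\longrightarrow I\longrightarrow0,$$
where $F$ is free and $I$ is an ideal such that $R/I$ is Cohen-Macaulay of dimension $d-2$.
\end{lem}

\begin{proof}
The module $N=\Omega^ik$ is maximal Cohen-Macaulay and not free. If $P_\bullet\to k$ is a minimal free resolution, then $0\to N\to P_{i-1}\to\cdots\to P_0\to0$ is exact on the punctured spectrum $V$. So $N$ defines a vector bundle on $V$ of constant rank $\rho\geq1$ with trivial determinant.

An element $u$ as in Lemma \ref{basic} generates a free submodule, because it does so at the minimal primes and $R$ has no embedded primes. The quotient by $u$ is again free at the primes of height at most one. Repeating this $\rho-1$ times, we get an exact sequence $0\to F\to N\to N'\to0$, where $F\cong R^{\rho-1}$ and $N'$ is free of rank one at every prime of height at most one. By the depth lemma, $\depth N'_\fp\geq\hgt\fp-1$ for all $\fp$. Hence all associated primes of $N'$ have height zero.

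Let $U\subseteq V$ be the open set on which $N'$ is free. On $U$, the sheaf of $N'$ is isomorphic to the determinant of the bundle of $N$, so it is trivial. Since $U$ contains all primes of height at most one and $R$ is Cohen-Macaulay, $\Gamma(U,\mathcal{O})=R$. We obtain a map $N'\to\Gamma(U,\widetilde{N'})\cong R$ which is an isomorphism on $U$. It is injective, as $U$ contains the associated primes of $N'$. Its image $I$ is a proper ideal, because $N$ is not free, and $\hgt I\geq2$. Finally, $\depth I\geq d-1$ gives $\depth R/I\geq d-2\geq\dim R/I$.
\end{proof}

We end with a converse of the theorem of Peskine and Szpiro.

\begin{thm}\label{PS}
Let $R$ be a Cohen-Macaulay local ring of dimension $d$, and let $g$ be an integer with $2\leq g\leq d-2$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $R$ is Gorenstein.
\item[(ii)] If $I$ and $J$ are linked by a regular sequence of length $g$ and $R/I$ is Cohen-Macaulay, then $R/J$ is Cohen-Macaulay.
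\item[(iii)] If $I$ and $J$ are linked by a regular sequence of length $g$ and $R/I$ is Cohen-Macaulay, then $\HH^{d-g-1}_\fm(R/J)=0$.
\end{itemize}
\end{thm}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is due to Peskine and Szpiro \cite{PS}, and (ii)$\Rightarrow$(iii) holds as $\dim R/J=d-g$.

(iii)$\Rightarrow$(i). Suppose that $R$ is not Gorenstein. Factoring out a regular sequence of length $g-2$, and taking preimages of ideals at the end, we may assume that $g=2$ and $d\geq4$. Choose $i\geq d$ with $\Ext^{i+d-2}_R(k,R)\neq0$, and let $I$ be as in Lemma \ref{Bour}. Then $R/I$ has infinite projective dimension, while $(R/I)_\fp$ has finite projective dimension for $\fp\neq\fm$.

Let $\fc\subseteq I$ be generated by a regular sequence of length two. Set $S=R/\fc$ and $J=\fc:I$. As $I\neq\fc$, the ideal $J$ is proper, and $\lambda_S(R/I)\cong R/J$. Every associated prime $\fp$ of $R/I$ has height two, so $\gd_{S_\fp}((R/I)_\fp)=0$ by Theorem \ref{G}(ii) and (v). The kernel $(\fc:J)/I$ of the biduality map of the $S$--module $R/I$ therefore vanishes at all associated primes of $R/I$. Hence it is zero, and $I$ and $J$ are linked by $\fc$.

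For $q\geq1$, change of rings and Lemma \ref{Bour} give
$$\Ext^q_S(R/I,S)\cong\Ext^{q+2}_R(R/I,R)\cong\Ext^{q+1}_R(\Omega^ik,R)\cong\Ext^{i+q+1}_R(k,R).$$
These modules have finite length. Since $0<d-3<\depth S$, Lemma \ref{complex} over $S$ yields
$$\HH^{d-3}_\fm(R/J)\cong\Ext^{d-3}_S(R/I,S)\cong\Ext^{i+d-2}_R(k,R)\neq0.$$
So (iii) fails.
\end{proof}

\begin{rem}
The range of $g$ cannot be enlarged. Linked ideals are unmixed, so (ii) holds in every Cohen-Macaulay local ring when $g\geq d-1$. For $g\leq1$ and $d\geq2$, let $R$ be the Veronese subring of $\mathbb{C}[[z_1,\ldots,z_d]]$ of a degree not dividing $d$. It is a non-Gorenstein Cohen-Macaulay normal domain. Its divisorial ideals are isomorphic to direct summands of the power series ring, so they are maximal Cohen-Macaulay. Hence (ii) holds for $g=1$, and it holds vacuously for $g=0$.
\end{rem}

\end{document}
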